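\documentclass{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\gl}{{\mathfrak l}}
\newcommand{\go}{{\mathfrak o}}
\newcommand{\gf}{{\mathfrak f}}
\newcommand{\gS}{{\mathfrak S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Mu}{{\boldsymbol \mu}}
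\newcommand{\Ml}{{\boldsymbol \mu}_{\gl}}
\newcommand{\Zl}{{\mathcal Z}_{\gl}}

\begin{document}

\title{A short proof of the general bound of Brumer and Kramer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 14K15, 14L15}
\keywords{Semistable abelian variety, finite flat group scheme, conductor, isogeny}

\begin{abstract}
For a semistable abelian variety $A$ over $\Q$, Brumer and Kramer bounded the number of one-dimensional constituents of $A[\gl]$ in terms of the conductor and the remaining constituents. A short proof of their theorem is given, in full generality. We use an isogeny to remove all subgroups $\Ml$ and all quotients $\Zl$ from $A[\gl]$ and then argue by induction inside that one group scheme.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\numberwithin{equation}{section}

The paramodular conjecture of Brumer and Kramer \cite{BK2} attaches a Siegel modular form of weight 2 to each abelian surface over $\Q$ without extra endomorphisms. Suitable forms are scarce at small levels, so much of the work in testing it lies in proving that varieties of a given conductor do not exist. The unconditional method goes back to Abrashkin and Fontaine \cite{Fo} and was adapted to semistable varieties in \cite{BK1}, \cite{Cal} and \cite{Sch}. More recently, Booker and Sutherland \cite{BS} listed the isogeny classes of surfaces of conductor at most 1500 by analytic means, assuming modularity and GRH.

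Let $\go$ be the maximal order of a totally real field of degree $d$ and let $A_{/\Q}$ be a semistable abelian variety on which $\go$ acts. Take a prime $\gl$ of $\go$ over a prime $\ell$ of good reduction. The main theorem of \cite{BK2} is the {\em general bound} \cite[Thm.~5.3]{BK2}:
\begin{equation}\label{bound}
\epsilon_0(A[\gl]) \le \Omega(N_A^u)+\Omega_\ell(N_A^u)+\sum_{E \text{ in } \gS_\gl(A)}\delta_A(E).
\end{equation}
Here $\epsilon_0(A[\gl])$ counts the Galois constituents of $A[\gl]$ of dimension one over $\go/\gl$ and $\gS_\gl(A)$ is the multiset of the others. The integer $N_A^u$ is the part of the reduced conductor of $A$ which the latter do not account for (Definition \ref{Nu}), and $\delta_A(E)$ is the deficiency of $E$ (Definition \ref{deficiency}). Finally, $\Omega(n)$ is the number of prime factors of $n$, with multiplicity, and $\Omega_\ell(n)$ counts only those congruent to $\pm1$ modulo $\tilde\ell$, where $\tilde\ell=8$, $9$ or $\ell$ according as $\ell=2$, $\ell=3$ or $\ell\ge5$.

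The original proof, the only one we know of, takes place in $A[\gl^n]$. A quadratic weight on composition series is used to define {\em nuggets} and to filter $A[\gl^n]$ by them, up to a multiplicative piece at the bottom and an \'etale piece at the top. One shows that nuggets are killed by $\gl$, estimates the nuggets and the two end pieces separately and lets $n$ tend to infinity. We prove \eqref{bound} as Theorem \ref{main}, for all $\go$ and $\ell$, with the following savings.

\begin{enumerate}[{\rm i)}]
\item Two isogenies remove the end pieces before the counting starts. The count is then made inside one group scheme killed by $\gl$, with no error term and no limit.
\item The calculus of weights and the construction of nugget filtrations are replaced by the choice of one subscheme maximizing an additive function.
\item The group of extensions of $\Ml$ by $\Zl$ is not computed. The one fact needed about it is read from a cocycle, without the Mayer--Vietoris sequence, the reflection principle or cyclotomic units.
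\end{enumerate}

Several ingredients are borrowed. Nuggets, deficiency and the device of removing a line which lowers the conductor are due to Brumer and Kramer \cite[\S4, especially Lemma 4.3.15]{BK2}. The statement of Lemma \ref{core} is \cite[Cor.~4.2.3]{BK2}, due to Schoof \cite[\S4]{Sch} for one bad prime. Choosing a convenient lattice is an idea familiar from Ribet \cite{Rib} and serves other ends in \cite[\S6]{BK2}. Closest to (i) is \cite[Lemma 5.1]{BK3}, where $\Mu_2$ is removed by an isogeny. The balanced group schemes of that paper have no subgroup $\Mu_2$ and no quotient $\Z/2\Z$, but the general bound is quoted there rather than reproved. The determinant argument in Lemma \ref{nomu} is of the kind used by Faltings \cite{Falt}, and (ii) imitates the construction of Harder--Narasimhan filtrations, cf.~\cite{Far}.

No result of \cite{BK2} is assumed. We do not revisit its tables of conductors, which depend on further criteria and on machine computation.

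\section{Overview of the paper}

The following conventions are in force throughout. We fix an embedding $\go\hookrightarrow\operatorname{End}_\Q A$, which \cite{BK2} requires to be an isomorphism. Isogenies are defined over $\Q$ and are $\go$-linear. Let $S$ be the set of bad primes of $A$, so $\ell\notin S$, and put $\Z_S=\Z[1/p : p\in S]$. Dimensions are taken over $\F=\go/\gl$. We write $\omega$ for the mod-$\ell$ cyclotomic character and set $\Omega^+=\Omega+\Omega_\ell$.

By a {\em module scheme} $\cW$ we mean a finite flat commutative group scheme over $\Z_S$ with an action of $\F$, such that the inertia groups over $S$ act unipotently on $W=\cW(\overline\Q)$. The Roman letter always denotes the Galois module of points. A {\em subscheme} is a closed flat subgroup scheme stable under $\F$, and a {\em line} is a module scheme of dimension one. The constant line $\Zl=(\Z/\ell\Z)\otimes\F$ has Cartier dual $\Ml=\Mu_\ell\otimes\F$. We say that $\cW$ has {\em type $\Zl$} (resp.~{\em type $\Ml$}) if it is a successive extension of copies of $\Zl$ (resp.~$\Ml$), possibly none.

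A simple $\F[G_\Q]$-module of dimension greater than one is {\em exceptional}, as is a module scheme having it as Galois module. Let $\gS(W)$ be the multiset of exceptional constituents of $W$ and $\epsilon_0(W)$ the number of its other constituents. When $\gS(W)$ is empty, $\cW$ is {\em prosaic}.

\begin{Def}
A module scheme is {\em lean} if it has no subscheme isomorphic to $\Ml$ and no quotient isomorphic to $\Zl$.
\end{Def}

Standard facts and two lemmas on ramification are collected in \S\ref{Prelims}. In \S\ref{Lean}, we find $B$ isogenous to $A$ with $B[\gl]$ lean and show that a lean module scheme breaks into smaller lean ones unless it is a nugget. In \S\ref{GenBd}, we prove the analogue of \eqref{bound} for lean module schemes by induction and apply it to $B[\gl]$.

\section{Preliminaries}\label{Prelims}\numberwithin{equation}{subsection}

\subsection{Basics}
Schematic closure is an inclusion-preserving bijection from the $\F[G_\Q]$-submodules of $W$ to the subschemes of $\cW$; see \cite[\S2.1]{Ray}. Quotients by subschemes are module schemes, and Cartier duality $\cW\mapsto\cW^D$ is exact.

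Fix a place $\lambda$ of $\overline\Q$ over $\ell$, with decomposition group $\cD_\lambda$. The points of the identity component of $\cW$ over $\Z_\ell$ form an $\F[\cD_\lambda]$-submodule $W^0$ of $W$. The functor $\cW\mapsto W^0$ is exact, and $W^0=0$ if and only if $\cW$ is \'etale \cite[\S3.7]{Tat}. In particular,
\begin{equation}\label{h}
h(\cW)=\dim W^0-\dim W/W^0
\end{equation}
is additive in short exact sequences, with $h(\Ml)=1$ and $h(\Zl)=-1$.

\begin{lem}\label{types}\hfill
\begin{enumerate}[{\rm i)}]
\item Every line is isomorphic to $\Zl$ or to $\Ml$.
\item If $\cX\subseteq\cW$, then $\cW$ has type $\Zl$ if and only if $\cX$ and $\cW/\cX$ do. The same holds for type $\Ml$. Only $0$ has both types.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is well known, cf.~\cite[Ch.~I, Prop.~1.5]{Maz}. The character of a line $\cL$ has order prime to $\ell$ and is unramified at all primes other than $\ell$, so it is a power of $\omega$ by Kronecker--Weber. Thus $L$ has a Galois-stable subgroup of order $\ell$. Its closure, being unramified over $S$, prolongs to a finite flat group scheme over $\Z$. By \cite{TO}, the only such group schemes of order $\ell$ are $\Z/\ell\Z$ and $\Mu_\ell$. In the first case, Galois acts trivially on $L$ and $L^0\ne L$, so $L^0=0$ and $\cL\simeq\Zl$. In the second, $\cL^D$ has a quotient $\Z/\ell\Z$ and the same reasoning gives $\cL^D\simeq\Zl$.

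(ii) By (i), $\cW$ has type $\Zl$ (resp.~$\Ml$) exactly when it is prosaic and $W^0=0$ (resp.~$W^0=W$).
\end{proof}

\subsection{Tate module and conductor}
For each place $v$ of $\overline\Q$ over a prime $p$ in $S$, choose an element $\sigma_v$ of the inertia group generating its maximal pro-$\ell$ quotient, and put $n_v=\sigma_v-1$. Inertia acts on $W$ through that quotient. Hence the Artin conductor of $W$ is $N_W=\prod_{p\in S}p^{\gf_p(W)}$, with $\gf_p(W)=\dim n_vW$. Cartier duality preserves conductors and a line has conductor 1. For a submodule $X$ of $W$, we have
\begin{equation}\label{cond}
\gf_p(W)=\gf_p(W/X)+\dim (X\cap n_vW).
\end{equation}
Since $X\cap n_vW$ contains $n_vX$, it follows that
\begin{equation}\label{div}
N_X\,N_{W/X} \text{ divides } N_W.
\end{equation}

The Tate module $\T_\gl(A)$ is free of rank $2\dim A/d$ over $\go_\gl$ and its reduction modulo $\gl$ is the Galois module of $A[\gl]$. Let $t_p$ be the dimension of the maximal torus in the special fiber at $p$ of the N\'eron model, so that $A$ has conductor $N_A=\prod p^{t_p}$. By Grothendieck \cite{Gro}, inertia at $v\,|\,p$ acts unipotently on $\T_\ell(A)$ and $n_v\T_\ell(A)$ has finite index in the Tate module of that torus. As $\go$ acts on the character group of the torus, $d$ divides $t_p$ and $n_v\T_\gl(A)$ is free of rank $t_p/d$ over $\go_\gl$. Therefore $A[\gl]$ is a module scheme and
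\begin{equation}\label{red}
N_{A[\gl]} \text{ divides the reduced conductor } N_A^0=\textstyle\prod p^{t_p/d}.
\end{equation}

\begin{Def}\label{Nu}
Put $\gS_\gl(A)=\gS(A[\gl])$ and $N_A^u=N_A^0/\prod_{E \text{ in } \gS_\gl(A)}N_E$.
\end{Def}

This is an integer by \eqref{div} and \eqref{red}. The conductor is an isogeny invariant and so, by the Brauer--Nesbitt theorem, are $\gS_\gl(A)$ and $\epsilon_0(A[\gl])$.

\subsection{Ramification}
We use Minkowski's theorem in the form that the inertia groups at the finite places generate $G_\Q$ topologically.

\begin{lem}\label{line}
Let $\cZ$ and $\cV$ be subschemes of $\cW$.
\begin{enumerate}[{\rm i)}]
\item If $\cZ$ has type $\Zl$ and $N_{W/Z}\ne N_W$, then $N_{W/L}\ne N_W$ for some line $\cL\subseteq\cZ$.
\item If $\cW/\cV$ has type $\Ml$ and $N_V\ne N_W$, then $N_H\ne N_W$ for some subscheme $\cH\supseteq\cV$ of codimension one in $\cW$.
\end{enumerate}
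\end{lem}

\begin{proof}
Let $0=Z_0\subset Z_1\subset\dots\subset Z_r=Z$ be Galois submodules with trivial action on the successive quotients. By \eqref{cond}, $Z\cap n_vW\ne0$ for some $v$. Take the least $i$ such that $Z_i\cap n_vW$ contains some $z\ne0$ for some place $v$ over $S$. For every place $w$ over $S$, we then have $n_wz\in Z_{i-1}\cap n_wW=0$. Also, $Z$ is unramified outside $S$ because $\cZ$ is \'etale. Thus all inertia groups fix $z$, and so does $G_\Q$. By \eqref{cond}, $L=\F z$ satisfies (i). For (ii), apply (i) to $(\cW/\cV)^D\subseteq\cW^D$.
\end{proof}

\begin{lem}\label{core}
Let $0\to\Zl\to\cC\to\Ml\to0$ be an exact sequence of module schemes. If $\cC$ has no subscheme isomorphic to $\Ml$, then $\Omega^+(N_C)\ge2$.
\end{lem}

\begin{proof}
Choose a basis $x,y$ of $C$ with $x$ in $\Zl$ and $C^0=\F y$, and write
$$
g(y)=\omega(g)\,(y+c(g)x), \quad \text{ so that } \quad c(gg')=c(g)+\omega(g)^{-1}c(g').
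$$
The cocycle $c$ vanishes on $\cD_\lambda$ and on the inertia groups at primes not dividing $\ell N_C$. It is not identically zero, or else $C^0$ would be Galois-stable, with closure $\Ml$. After composing with a suitable linear form $\F\to\F_\ell$, we may assume that $c$ has these properties and takes values in $\F_\ell$.

Let $K=\Q(\Mu_\ell)$. Since $\ell$ is totally ramified in $K$, we have $G_\Q=G_K\cD_\lambda$. So $c$ restricts to a non-zero homomorphism on $G_K$, which satisfies
\begin{equation}\label{conj}
c(g\tau g^{-1})=\omega(g)^{-1}c(\tau) \quad\text{ for } g \text{ in } G_\Q \text{ and } \tau \text{ in } G_K.
\end{equation}

If $\ell\le3$, then $\omega^{-1}=\omega$ and $c$ gives a non-zero class in $H^1(G_\Q,\Mu_\ell)=\Q^\times/\Q^{\times\ell}$. Represent it by an integer $a$ free of $\ell$-th powers. Then $a$ is an $\ell$-th power in $\Q_\ell$, whence $a\equiv\pm1\bmod\tilde\ell$, and every prime factor of $a$ divides $N_C$. Moreover $a\ne\pm1$, since $-1$ is a cube in $\Q$ and is not a square in $\Q_2$. If $a$ has two distinct prime factors, we are done. Otherwise $a=\pm p^i$ with $0<i<\ell$. Then $p\equiv\pm1\bmod\tilde\ell$ because $(\Z/\tilde\ell\Z)^\times/\{\pm1\}$ has order $\ell$, and so $\Omega^+(p)=2$.

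If $\ell\ge5$, we use Herbrand's theorem \cite[Thm.~6.17]{Wash}: for odd $i$ with $3\le i\le\ell-2$, the $\omega^i$-component of the $\ell$-class group of $K$ is trivial unless $\ell$ divides the Bernoulli number $B_{\ell-i}$. As $B_2=1/6$, the $\omega^{-1}$-component is trivial. By \eqref{conj} and class field theory, the extension of $K$ cut out by $c$ is ramified. It is split at the unique prime over $\ell$, so $c(\sigma_v)\ne0$ for some $v$ over a prime $p$ dividing $N_C$. Conjugation by a Frobenius at $v$ is the $p$-th power map on tame inertia, so \eqref{conj} gives $p\,c(\sigma_v)=p^{-1}c(\sigma_v)$. Hence $p\equiv\pm1\bmod\ell$ and $\Omega^+(p)=2$.
\end{proof}

\section{Lean module schemes}\label{Lean}

\subsection{Moving in the isogeny class}

\begin{lem}\label{nomu}
There is an isogeny $A\to A'$ whose kernel is a successive extension of copies of $\Ml$, such that $A'[\gl]$ has no subscheme isomorphic to $\Ml$.
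\end{lem}

\begin{proof}
Starting from $A$, divide by a copy of $\Ml$ as long as there is one. Suppose that this never stops. The points of the kernels of the composite isogenies then form an infinite Galois submodule $M$ of $A[\ell^\infty]$, so $U=\varprojlim M[\ell^n]$ is a Galois submodule of $\T_\ell(A)$ of $\Z_\ell$-rank $r>0$. The kernels have \'etale Cartier duals, so inertia at $\ell$ acts on $U$ as multiplication by the $\ell$-adic cyclotomic character $\chi$. Inertia at other primes acts unipotently. Hence $\chi^{-r}\det U$ is unramified at all primes and is therefore trivial. Thus a Frobenius at a good prime $q\ne\ell$ has determinant $q^r$ on $U$. But its eigenvalues have absolute value $\sqrt q$ by Weil's theorem.
\end{proof}

\begin{prop}\label{leanB}
There is a variety $B$ isogenous to $A$ such that $B[\gl]$ is a lean subquotient of $A[\gl^\infty]$.
\end{prop}

\begin{proof}
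Take $A'$ as in the lemma. Its dual $\widehat{A'}$ satisfies our standing hypotheses, so a second application gives an isogeny $\widehat{A'}\to\widehat B$, where $\widehat B[\gl]$ contains no $\Ml$. The Weil pairing shows that $B[\gl]^D\simeq\widehat B[\ell]/\gl\widehat B[\ell]\simeq\widehat B[\gl]$, so $B[\gl]$ has no quotient $\Zl$.

The dual isogeny $B\to A'$ has \'etale kernel and thus embeds $B[\gl]^0$ in $A'[\gl]^0$. A copy of $\Ml$ in $B[\gl]$ would therefore give a one-dimensional Galois submodule of $A'[\gl]$ inside $A'[\gl]^0$. Its closure would be $\Ml$, contrary to the choice of $A'$. Hence $B[\gl]$ is lean.

Finally, if $\varphi\colon A\to B$ is an isogeny, then $B[\gl]\simeq\varphi^{-1}(B[\gl])/\ker\varphi$ over $\Z_S$. Taking $\gl$-primary parts exhibits it as a subquotient of $A[\gl^\infty]$.
\end{proof}

\subsection{Nuggets}
We define nuggets without weights. Remark \ref{compare} makes the comparison with \cite{BK2}.

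\begin{Def}\label{nug}
A subscheme $\cX$ of $\cW$ is a {\em cut} if $\cX$ is not of type $\Zl$ and $\cW/\cX$ is not of type $\Ml$. A {\em nugget} is a non-zero lean module scheme without cuts.
\end{Def}

Note that neither $0$ nor $\cW$ is a cut and that the dual of a nugget is a nugget.

\begin{prop}\label{cut}
If a lean module scheme $\cW$ has a cut, then it has a cut $\cX$ such that $\cX$ and $\cW/\cX$ are both lean.
\end{prop}

\begin{proof}
Choose a cut $\cX$ with $h(\cX)$ maximal, where $h$ is given by \eqref{h}. If there were a subscheme $\cX'$ of $\cW$ with $\cX/\cX'\simeq\Zl$ or with $\cX'/\cX\simeq\Ml$, then $\cX'$ would be a cut by Lemma \ref{types}(ii), with $h(\cX')=h(\cX)+1$. So $\cX$ has no quotient $\Zl$ and $\cW/\cX$ has no subscheme $\Ml$. The other two conditions are inherited from $\cW$.
\end{proof}

\begin{lem}\label{shape}
Let $\cW$ be a nugget.
\begin{enumerate}[{\rm i)}]
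\item Each quotient of $\cW$ is lean or of type $\Ml$. Each subscheme of $\cW$ is lean or of type $\Zl$.
\item Every composition series of $\cW$ has terms $\cZ\subseteq\cV$ such that $\cZ$ has type $\Zl$, $\cW/\cV$ has type $\Ml$ and $\cV/\cZ$ is zero or exceptional.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\cW/\cX$ is not lean, it contains some $\cY/\cX\simeq\Ml$. Then $\cY$ is not of type $\Zl$, so $\cW/\cY$ has type $\Ml$ and so does $\cW/\cX$. The second assertion is dual to the first.

(ii) Let $\cY$ be the first term not of type $\Zl$ and $\cZ$ the term before it. Then $\cW/\cY$ has type $\Ml$. Take $\cV=\cY$ if $\cY/\cZ$ is exceptional and $\cV=\cZ$ if $\cY/\cZ\simeq\Ml$.
\end{proof}

\begin{Def}\label{deficiency}
The {\em deficiency} $\delta_A(E)$ of $E$ in $\gS_\gl(A)$ is the largest value of $\dim W-\dim E$, as $\cW$ ranges over the nuggets occurring as subquotients of $A[\gl^\infty]$ for which $E$ is a constituent of $W$ and $N_W=N_E$.
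\end{Def}

The maximum exists because an exceptional module scheme is a nugget and because $\dim W\le\dim A[\gl]$.

\begin{Rem}\label{compare}
The deficiency in \cite[Def.~4.3.10]{BK2} is given by the same formula, but with nuggets defined by weights. To be sure that we prove the same bound, we check that each nugget $\cW$ of ours with an exceptional constituent is a nugget in the sense of \cite[Def.~4.1.9]{BK2}. That definition asks that $\cW$ be exceptional, or else be lean with a composition series of least weight whose successive quotients have the form
$$
\underbrace{\Zl,\dots,\Zl}_{a},\ \cE,\ \underbrace{\Ml,\dots,\Ml}_{b}.
$$
By Lemma \ref{shape}(ii), all composition series of $\cW$ have this form, so it suffices to see that their weights are equal. Let $e(\cX)$ and $m(\cX)$ be the multiplicities of $\Zl$ and $\Ml$ in a composition series of $\cX$ over $\Z_\ell$. They are additive invariants of $\cX$, since $e(\cX)$ is the multiplicity of the trivial $\cD_\lambda$-module in $X/X^0$ and $m(\cX)=e(\cX^D)$. In the weight of \cite[Def.~4.1.2]{BK2}, each $\Zl$ above contributes $0$, the step $\cE$ contributes $e(\cE)m(\cE)+a(m(\cE)+1)$ and each $\Ml$ contributes $a+e(\cE)+1$. The total is
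$$
(a+e(\cE))(b+m(\cE))+a+b=e(\cW)\,m(\cW)+\epsilon_0(W),
$$
which depends only on $\cW$. Thus our $\delta_A(E)$ is at most that of \cite{BK2}, and Theorem \ref{main} implies \cite[Thm.~5.3]{BK2} as stated there.
\end{Rem}

\section{General bound}\label{GenBd}\numberwithin{equation}{section}

For a module scheme $\cW$ which is a subquotient of $A[\gl^\infty]$, define the {\em surplus}
$$
s(\cW)=\Omega^+(N_W)-\epsilon_0(W)+\sum_{E \text{ in } \gS(W)}\bigl(\delta_A(E)-\Omega^+(N_E)\bigr).
$$
All terms but the first are additive in exact sequences. By \eqref{div}, each subscheme $\cX$ of $\cW$ therefore satisfies
\begin{equation}\label{super}
s(\cW)\ge s(\cX)+s(\cW/\cX), \quad\text{ strictly if } N_XN_{W/X}\ne N_W.
\end{equation}
A line has surplus $-1$. So if removing a line, as a subscheme or as a quotient, lowers the conductor, then it does not raise the surplus.

\begin{prop}\label{surplus}
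If $\cW$ is a lean subquotient of $A[\gl^\infty]$, then $s(\cW)\ge0$.
\end{prop}

\begin{proof}
Let $\cW$ be a counterexample of least dimension. It is a nugget by Proposition \ref{cut} and \eqref{super}. Fix a composition series, with terms $\cZ\subseteq\cV$ as in Lemma \ref{shape}(ii). We claim:
\begin{enumerate}[{\rm a)}]
\item if $N_{W/Z}\ne N_W$, then $\cW$ is prosaic and $\dim Z=1$;
\item if $N_V\ne N_W$, then $\cW$ is prosaic and $\dim W/V=1$.
\end{enumerate}
In (a), Lemma \ref{line}(i) gives a line $\cL\subseteq\cZ$ with $s(\cW/\cL)\le s(\cW)<0$. By minimality, $\cW/\cL$ is not lean, so it has type $\Ml$ by Lemma \ref{shape}(i). Thus $\cW$ is prosaic and $\cZ/\cL$, having both types, is zero. In (b), Lemma \ref{line}(ii) gives $\cH\supseteq\cV$ of codimension one with $s(\cH)<0$. In the same way, $\cH$ has type $\Zl$, so $\cW$ is prosaic and $\cH/\cV=0$.

Suppose that $\cE=\cV/\cZ$ is exceptional. Then $N_{W/Z}=N_W=N_V$ by (a) and (b). For each $v$ over $S$, this says that $Z\cap n_vW=0$ and $n_vV=n_vW$, so $N_E=N_W$ by \eqref{cond}. Now $s(\cW)=\delta_A(E)-(\dim W-\dim E)\ge0$ by Definition \ref{deficiency}, a contradiction.

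Hence $\cV=\cZ$, and $0\ne\cZ\ne\cW$ because $\cW$ is lean. Let $\cX\subset\cZ\subset\cY$ be consecutive terms of the series, so that $\cC=\cY/\cX$ is an extension of $\Ml$ by $\Zl$. As $\cW/\cX$ contains $\Zl$, it is lean by Lemma \ref{shape}(i). Thus $\cC$ contains no $\Ml$, and Lemma \ref{core} gives
$$
\Omega^+(N_W)\ge\Omega^+(N_C)\ge2.
$$
In particular, $n_vY\ne0$ for some $v$. Since $n_vY\subseteq Z$, we have $N_{W/Z}\ne N_W$ by \eqref{cond}, so $\dim Z=1$ by (a). Then $N_V=1\ne N_W$, so $\dim W=2$ by (b). Therefore $s(\cW)=\Omega^+(N_W)-2\ge0$, again a contradiction.
\end{proof}

\begin{theo}[Brumer--Kramer]\label{main}
Let $A$ be a semistable abelian variety over $\Q$ with $\go\subseteq\operatorname{End}_\Q A$, and let $\gl$ be a prime of $\go$ over a prime $\ell$ of good reduction. Then
$$
\epsilon_0(A[\gl]) \le \Omega(N_A^u)+\Omega_\ell(N_A^u)+\sum_{E \text{ \rm in } \gS_\gl(A)}\delta_A(E).
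$$
\end{theo}

\begin{proof}
Take $B$ as in Proposition \ref{leanB}. The Galois modules $B[\gl]$ and $A[\gl]$ have the same constituents, and $N_{B[\gl]}$ divides $N_B^0=N_A^0$ by \eqref{red}. Proposition \ref{surplus} now gives
\[
0\le s(B[\gl])\le\Omega^+(N_A^u)-\epsilon_0(A[\gl])+\sum_{E \text{ in } \gS_\gl(A)}\delta_A(E). \qedhere
\]
\end{proof}

We also recover \cite[Cor.~5.4]{BK2}.

\begin{cor}
We have $2\dim A\le\Omega(N_A)+\Omega_\ell(N_A)$ whenever the points of $A[\gl]$ generate an $\ell$-extension of $\Q(\Mu_\ell)$.
\end{cor}

\begin{proof}
A normal $\ell$-subgroup acts trivially on a simple module in characteristic $\ell$. So Galois acts on each constituent of $A[\gl]$ through a cyclic group of order $\ell-1$, and all constituents have dimension one. Thus $\epsilon_0(A[\gl])=2\dim A/d$ and $N_A=(N_A^u)^d$. Multiply the inequality of the theorem by $d$.
\end{proof}

\end{document}
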